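# The entropy bound for the Walsh-quantized baker's map by elementary linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharaman and Nonnenmacher proved that every semiclassical measure of the Walsh-quantized $D$-baker's map has Kolmogorov–Sinai entropy at least $\frac12\log D$. We give a self-contained proof whose analytic part has three steps: Cauchy–Schwarz, an eigenvector computation, and a first-order Taylor expansion. No interpolation theorem, trace inequality or uncertainty principle is quoted. We also give short proofs of the three other theorems in the introduction of their paper.

## 1. Introduction

The main theorem of [AN] is the following. The definitions are recalled in §3.

**Theorem 1** ([AN, Theorem 1.2]). *For every $D\ge2$, every semiclassical measure $\mu$ of the Walsh-quantized $D$-baker's map satisfies*
$$h_{KS}(\mu)\ge\tfrac12\log D.$$

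Examples in [AN, §4] attain equality.

### Previous proofs

Both proofs in [AN] rest on the entropic uncertainty principle of Maassen and Uffink [MU], derived from Riesz–Thorin interpolation. Gutkin's extension to other piecewise linear maps [G] also uses that principle.

The simplest proofs of Theorem 1 that I know from the literature come from inserting a later proof of the principle into the argument of [AN]. Two such proofs are those of Frank and Lieb [FL] and of Coles, Colbeck, Yu and Zwolak [CCYZ]; see also [CBTW, Appendix B]. They are short, but each invokes a substantial theorem. For quantum cat maps, Brooks [B] obtained the analogous bound by comparing the weights of ergodic components of low and high entropy.

| Route | Results invoked |
|---|---|
| [AN, §5.3] | Riesz–Thorin; subadditivity of entropy up to the Ehrenfest time |
| [AN, §5.4] | Vector-valued Riesz–Thorin |
| [AN] with [FL] | Golden–Thompson inequality; Gibbs variational principle |
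| [AN] with [CCYZ] | Data processing for quantum relative entropy |
| [B] (cat maps) | Ergodic decomposition of the measure and of its entropy |

### What is new

The contribution is the proof of Lemma 2 below, which replaces these inputs and loses nothing in the constant. It uses three facts about the operator norm of a matrix $M$:

- $\|M\|^2\le\sum_{a,b}|M_{ab}|^2$, by Cauchy–Schwarz;
- $\|M\|^2$ is an eigenvalue of $MM^*$;
- $\|M\otimes W\|=\|M\|$ when $W$ is unitary.

The individual devices are classical. Step 1 is the Hilbert–Schmidt estimate that ends the proof in [FL]. Step 2 is the midpoint case of the Cordes inequality [C]. The trick behind it appears in Pedersen's proof of the Löwner–Heinz inequality [P] and in the proof of Segal's lemma [RS, §X.9]. Obtaining entropy by differentiating a norm inequality, as in Step 3, goes back to Hirschman [H]. I have not found this combination in the literature.

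Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats the remaining theorems of [AN].

## 2. The lemma

For a probability vector $p$, write $H(p)=-\sum_a p_a\log p_a$, with $0\log0=0$.

**Lemma 2.** *Let $V$ be an $N\times N$ unitary matrix whose entries all have modulus $N^{-1/2}$. Let $W$ be a unitary operator on a finite-dimensional Hilbert space $K$, and let $\psi$ be a unit eigenvector of $U=V\otimes W$. Write $\psi=\sum_a\psi_a$ with $\psi_a\in e_a\otimes K$, and put $p_a=\|\psi_a\|^2$. Then*
$$H(p)\ge\tfrac12\log N.$$

*Proof.* Multiplying $W$ by a phase, we may assume $U\psi=\psi$, and hence $U^*\psi=\psi$. Put
$$R=\operatorname{diag}(p_a),\qquad M_s=R^sVR^s\quad(s>0).$$

**Step 1.** Summing the squared moduli of the entries gives
$$\|M_{1/2}\|^2\le\sum_{a,b}\frac{p_ap_b}{N}=\frac1N.$$

**Step 2.** We claim that $\|M_s\|^2\le\|M_{2s}\|$. Let $\lambda=\|M_s\|^2$, which we may assume positive. Choose $v\ne0$ with
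$$\lambda v=M_sM_s^*v=R^sVR^{2s}V^*R^sv.$$
Then $w=R^sv$ is nonzero, and applying $R^s$ gives $\lambda w=M_{2s}V^*w$. Thus $\lambda\le\|M_{2s}\|$, as claimed. Starting from Step 1 and halving $s$ repeatedly, we get
$$\|M_s\|\le N^{-s}\qquad\text{for }s=\tfrac12,\tfrac14,\tfrac18,\dots\tag{1}$$

**Step 3.** As $s\downarrow0$,
$$\psi(s):=(R^s\otimes I)\psi=\psi+s\xi+O(s^2),\qquad \xi=\sum_{p_a>0}(\log p_a)\,\psi_a.$$
Here $\langle\psi,\xi\rangle=-H(p)$. Since $U$ and $U^*$ fix $\psi$,
$$\langle\psi,(M_s\otimes W)\psi\rangle=\langle\psi(s),U\psi(s)\rangle=1-2sH(p)+O(s^2).$$
For the values of $s$ in (1), the left side has modulus at most
$$N^{-s}=1-s\log N+O(s^2).$$
Subtract $1$, divide by $s$, and let $s\to0$ through these values. This gives $2H(p)\ge\log N$. ∎

## 3. The model and the proof of Theorem 1

### Definitions

We use the definitions of [AN]. Let $\Sigma=\{0,\dots,D-1\}^{\mathbb Z}$, with shift $(\sigma x)_j=x_{j+1}$ and uniform product measure $m$. The shift is the baker's map written in base $D$. As in [AN], we work on $\Sigma$; Remark 3 gives the passage to the torus.

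Let $G$ be the inverse discrete Fourier transform on $\mathbb C^D$, so that $G_{ab}=D^{-1/2}e^{2\pi i ab/D}$. For $2\pi\hbar=D^{-k}$, the Walsh-quantized baker's map is the unitary operator on $(\mathbb C^D)^{\otimes k}$ given by
$$B_k(v_1\otimes\cdots\otimes v_k)=v_2\otimes\cdots\otimes v_k\otimes Gv_1.$$
In particular,
$$B_k^{\,k}=G^{\otimes k}.\tag{2}$$

For $0\le\ell\le k$, the coherent state at $x\in\Sigma$ is
$$\phi_\ell(x)=e_{x_1}\otimes\cdots\otimes e_{x_\ell}\otimes Ge_{x_{\ell-k+1}}\otimes\cdots\otimes Ge_{x_0}.$$
As the $k$ coordinates involved vary, these vectors form an orthonormal basis. The Husimi measure of a unit vector $\psi$ is the probability measure
$$d\mu_{\psi,\ell}(x)=D^k\,|\langle\phi_\ell(x),\psi\rangle|^2\,dm(x).$$

A *semiclassical measure* is a weak limit $\mu$ of measures $\mu_{\psi_k,\ell(k)}$ along a sequence of values $k\to\infty$. Here $\psi_k$ is a unit eigenvector of $B_k$, and both $\ell(k)$ and $k-\ell(k)$ tend to infinity.

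### Cylinder masses and invariance

Consider a cylinder $C=\{x:x_j=c_j\text{ for }-r<j\le n\}$, with $0\le n\le\ell$ and $0\le r\le k-\ell$. Summing over the free coordinates gives $\mu_{\psi,\ell}(C)=\|\Pi_C\psi\|^2$, where $\Pi_C$ is the orthogonal projection onto
$$e_{c_1}\otimes\cdots\otimes e_{c_n}\otimes(\mathbb C^D)^{\otimes(k-n-r)}\otimes Ge_{c_{1-r}}\otimes\cdots\otimes Ge_{c_0}.$$
Cylinders are open and closed, so for every fixed $C$,
$$\mu(C)=\lim_k\|\Pi_C\psi_k\|^2.\tag{3}$$

If $n\ge1$, then $B_k$ maps the range of $\Pi_C$ onto that of $\Pi_{\sigma C}$. Since $\psi_k$ is an eigenvector, (3) gives $\mu(\sigma C)=\mu(C)$. Hence $\mu$ is shift-invariant.

For a word $a$ of length $n$, let $[a]=\{x:x_1\cdots x_n=a\}$, and put
$$H_n(\mu)=-\sum_{|a|=n}\mu[a]\log\mu[a].$$
The entropy $h_{KS}(\mu)$ is by definition the supremum of the entropy rates of finite partitions. The partition according to $x_1$ has rate $\lim_n H_n(\mu)/n$.

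### Proof of Theorem 1

Fix $n$ and let $k\ge n$. By (2), $\psi_k$ is an eigenvector of $V\otimes W$, where
$$V=G^{\otimes n},\qquad W=G^{\otimes(k-n)}.$$
Every entry of $V$ has modulus $D^{-n/2}$. By Lemma 2, the probability vector $\big(\|\Pi_{[a]}\psi_k\|^2\big)_{|a|=n}$ has entropy at least $\frac n2\log D$.

Let $k\to\infty$. By (3) and the continuity of $H$,
$$H_n(\mu)\ge\frac n2\log D\qquad\text{for every }n.\tag{4}$$
Divide by $n$ and let $n\to\infty$. ∎

**Remark 3 (the torus).** The coding map
$$J(x)=\Big(\sum_{j\ge1}x_jD^{-j},\ \sum_{j\ge1}x_{1-j}D^{-j}\Big)\in\mathbb T^2$$
is continuous, and the Husimi measures on $\mathbb T^2$ are the images under $J$ of those on $\Sigma$. By compactness, every semiclassical measure on $\mathbb T^2$ is $J_*\mu$ for some $\mu$ as above.

The nonconstant sequences with a constant tail are $\mu$-null. Indeed, the sets of sequences whose last change of symbol occurs at place $j$, for $j\in\mathbb Z$, are disjoint shifts of one another. The same holds for the first change.

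So, almost everywhere, $J$ intertwines $\sigma$ with the baker's map and the digits of $J(x)$ recover $x$. The one exception to the latter is that the constant sequence $D-1$ is merged with the constant sequence $0$.

The masses that $J_*\mu$ gives to the half-open vertical strips of width $D^{-n}$ therefore differ from the numbers $\mu[a]$ in at most two entries. This changes $H_n$ by at most $2/e$, so Theorem 1 holds on the torus too.

**Remark 4.** The same three steps prove the general inequality of [MU]. Let $V$ be any unitary matrix, $c=\max|V_{ab}|$, and $\psi$ any unit vector. Let $p$ and $q$ list the squared moduli of the coordinates of $\psi$ and $V\psi$. Put $R=\operatorname{diag}(p)$ and $Q=\operatorname{diag}(q)$.

Steps 1 and 2, applied to $M_s=Q^sVR^s$ with $w=Q^sv$, give $\|M_s\|\le c^{2s}$ for $s=\frac12,\frac14,\dots$. Step 3 becomes
$$\langle V\psi,M_s\psi\rangle=1-s\big(H(p)+H(q)\big)+O(s^2).$$
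Hence $H(p)+H(q)\ge-2\log c$.

## 4. The other theorems of [AN]

Two of them are immediate.

**Corollary 5** ([AN, Theorem 1.1]). *Every semiclassical measure satisfies $h_{top}(\operatorname{supp}\mu)\ge\frac12\log D$.*

*Proof.* The topological entropy is the exponential growth rate of the number of $n$-cylinders meeting the support. By (4), this number is at least $e^{H_n(\mu)}\ge D^{n/2}$. ∎

**Corollary 6** ([AN, Theorem 1.4]). *Let $\psi$ be a unit eigenvector of $B_k$, and let $0\le\ell\le k$. The Wehrl entropy of $\psi$, meaning the entropy of the squared moduli of its coefficients in the basis $\phi_\ell$, is independent of $\ell$. It is at least $\frac k2\log D=\frac12|\log2\pi\hbar|$.*

*Proof.* The identity $B_k\phi_\ell(x)=\phi_{\ell-1}(\sigma x)$, for $\ell\ge1$, gives independence of $\ell$. For $\ell=k$, apply Lemma 2 with $V=G^{\otimes k}$ and $K=\mathbb C$. ∎

The last theorem concerns the decomposition
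$$\mu=\beta_{pp}\,\mu_{pp}+\beta_{sc}\,\mu_{sc}+\beta_{Leb}\,m$$
into atomic, singular continuous and Lebesgue parts. The absolutely continuous part is a multiple of $m$ because it is invariant and $m$ is ergodic.

The proof in [AN, §7] adapts [FN]. We obtain the result instead by expanding a square, which gives an inequality of Donoho–Stark type [DS]. For a set $A$ of words of length $n$, write $[A]=\bigcup_{a\in A}[a]$.

**Lemma 7.** *For every semiclassical measure $\mu$ and all sets $A,A'$ of words of length $n$,*
$$\mu[A]+\mu[A']\le1+2\sqrt{|A|\,|A'|\,D^{-n}}.\tag{5}$$

*Proof.* Let $k\ge n$ and $\psi=\psi_k$. Let $U$ be $G^{\otimes k}$ times the phase that makes $U\psi=\psi$. Put
$$P_A=\sum_{a\in A}\Pi_{[a]},\qquad u=P_A\psi,\qquad v=UP_{A'}\psi.$$
Then $\langle\psi,u\rangle=\|u\|^2$ and $\langle\psi,v\rangle=\|v\|^2$, so
$$0\le\|\psi-u-v\|^2=1-\|P_A\psi\|^2-\|P_{A'}\psi\|^2+2\operatorname{Re}\langle u,v\rangle.$$
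The operator $P_AUP_{A'}$ is the $A\times A'$ block of $G^{\otimes n}$ tensored with a unitary. Summing the squared moduli of the entries of that block gives
$$|\langle u,v\rangle|\le\|P_AUP_{A'}\|\le\sqrt{|A|\,|A'|\,D^{-n}}.$$
Let $k\to\infty$ and use (3). ∎

**Corollary 8** ([AN, Theorem 1.3]). *Every semiclassical measure satisfies $\beta_{pp}\le\beta_{Leb}$.*

*Proof.* Choose a Borel set $S$ with $m(S)=0$ and $\mu(S)=1-\beta_{Leb}$. Given $\varepsilon>0$, choose a finite union of cylinders $S'$ with $(\mu+m)(S\triangle S')<\varepsilon$. Some shift of $S'$ has the form $[A']$, for a set $A'$ of words of some length $n$. Since $\mu$ and $m$ are invariant,
$$|A'|\,D^{-n}\le\varepsilon,\qquad \mu[A']\ge1-\beta_{Leb}-\varepsilon.$$
Any finite set $E\subset\Sigma$ lies in $[A]$ for a set $A$ of at most $|E|$ words of length $n$. By (5),
$$\mu(E)\le\beta_{Leb}+\varepsilon+2\sqrt{\varepsilon|E|}.$$
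Let $\varepsilon\to0$, then take the supremum over finite $E$. ∎

**Remark 9 (a second proof of Theorem 1).** Inequality (5) also implies Theorem 1, independently of Lemma 2. For $t\ge0$, the set $A_t=\{a:|a|=n,\ \mu[a]\ge e^{-t}\}$ has at most $e^t$ elements. So for every $T>0$,
$$
\begin{aligned}
H_n(\mu)=\int_0^\infty\big(1-\mu[A_t]\big)\,dt
&\ge\int_0^{T/2}\big(2-\mu[A_t]-\mu[A_{T-t}]\big)\,dt\\
&\ge\frac T2\Big(1-2\sqrt{e^TD^{-n}}\Big).
\end{aligned}
$$
Taking $T=n\tau$ with $0<\tau<\log D$ and letting $n\to\infty$ gives $h_{KS}(\mu)\ge\tau/2$. Now let $\tau\uparrow\log D$.

The pairing of low with high entropy is Brooks's idea [B]. Applying it to level sets at finite $n$ removes the need for ergodic decomposition.
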